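\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2cm, top=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pers}{\operatorname{Per}_s}
\newcommand{\pv}{\operatorname{p.v.}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\sign}{\operatorname{sign}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Nonlocal approximation of stable minimal surfaces]{A short proof of the nonlocal approximation of stable minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Gaspari, Dipierro, Savin and Valdinoci proved that a strictly stable minimal hypersurface with~$k$ sheets can be approximated by a stable $s$-minimal surface with at least~$k$ connected components, once~$1-s$ is small compared with the squared distance between the sheets. We give a short proof of their theorem.

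The barriers are the level sets of the signed distance divided by the solution of one linear equation, and a calibration inequality confines a minimizer between two of them. No fixed point argument, boundary regularity or viscosity theory is needed. The proof also bounds the approximation error by a multiple of~$1-s$.
\end{abstract}

\maketitle

\section{Introduction}

The fractional perimeter, suitably normalized, tends to the classical perimeter as~$s\to1$. It is therefore natural to ask which minimal surfaces are limits of nonlocal ones. The question is delicate when there are many sheets, because nonlocal sheets interact. In dimensions~$2$ and~$3$, stability keeps them at distance at least of order~$\sqrt{1-s}$ from each other in the interior, and parallel hyperplanes show that this order is attained, see~\cite[Theorem~1.1 and Remark~1.2]{CDSV}.

De Gaspari, Dipierro, Savin and Valdinoci~\cite{DDSV} recently showed that every strictly stable minimal hypersurface can be approximated, down to this scale of separation. Most of their proof is devoted to a foliation by hypersurfaces of constant mean curvature. Here we prove their theorem using only the linearization of that problem. We begin with the setting.

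\subsection{Classical minimal surfaces}
Let~$n\geq2$. Measurable subsets of~$\R^n$ are identified up to null sets, and~$\partial E$ is the set of points at which every ball meets both~$E$ and~$E^c$ in positive measure. Thus~$\R^n\setminus\partial E$ is the disjoint union of two open sets, the interior and the exterior of~$E$.

When~$\Sigma=\partial E\cap B_2$ is a~$C^2$ hypersurface, we write~$\nu$ for the outer unit normal, $\kappa_1,\dots,\kappa_{n-1}$ for the eigenvalues of~$d\nu$, and~$|A|^2=\sum_i\kappa_i^2$. The hypersurface is minimal if~$\sum_i\kappa_i=0$. It is strictly stable if, in addition, its Jacobi operator~$\mathcal L_\Sigma:=-\Delta_\Sigma-|A|^2$ satisfies
\[
\lambda_1(\Sigma):=\inf\left\{\int_\Sigma |\nabla\psi|^2-|A|^2\psi^2\;:\;\psi\in C^\infty_c(\Sigma),\ \int_\Sigma\psi^2=1\right\}>0.
\]
The mean curvature of the level sets of a function~$w$, where~$\nabla w\neq0$, is
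\begin{equation}\label{EQ::H}
H[w]:=\operatorname{div}\frac{\nabla w}{|\nabla w|}=\frac{\Delta w}{|\nabla w|}-\frac{D^2w\,\nabla w\cdot\nabla w}{|\nabla w|^3}.
\end{equation}

\subsection{Nonlocal minimal surfaces}
For~$s\in(0,1)$, the $s$-perimeter of~\cite{CRS} is
\[
\pers(F,B_1):=L(F\cap B_1,F^c)+L(F\setminus B_1,F^c\cap B_1),\qquad L(U,V):=\int_U\int_V\frac{dy\,dx}{|x-y|^{n+s}}.
\]
As in~\cite{DDSV}, we call~$\partial F$ stable and $s$-minimal in~$B_1$ if this quantity is finite and, for the flow~$\Phi_t$ of any vector field in~$C^\infty_c(B_1;\R^n)$, the function~$t\mapsto\pers(\Phi_t(F),B_1)$ has zero first derivative and nonnegative second derivative at~$t=0$. The nonlocal counterpart of~\eqref{EQ::H} is
\begin{equation}\label{EQ::Hs}
H_s[u](x):=\pv\int_{\R^n}\frac{\sign(u(y)-u(x))}{|x-y|^{n+s}}\,dy,
\end{equation}
where the principal value is the limit as~$\eps\to0$ of the integral over~$\R^n\setminus B_\eps(x)$.

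\subsection{Statement of the main results}
Let~$\Sigma^j$ be the connected components of~$\Sigma$, which we call sheets. The reach of a closed set is the largest~$\rho$ such that each point at distance less than~$\rho$ from the set has a unique nearest point in it. Following~\cite{DDSV}, we set
\[
\rho_{\loc}(\Sigma):=\inf_j\operatorname{reach}\big(\overline{\Sigma^j}\big),\qquad \sep(\Sigma):=\frac12\inf_{i\neq j}\dist(\Sigma^i,\Sigma^j),
\]
with~$\sep(\Sigma)=+\infty$ when~$\Sigma$ is connected. As there, both numbers are assumed to be positive.

\begin{theorem}\label{THM::Main}
Let~$E\subset\R^n$ and suppose that~$\Sigma:=\partial E\cap B_2$ is a strictly stable minimal hypersurface of class~$C^2$. Then there are~$c,C>0$, depending only on~$n$ and on positive lower bounds for~$\lambda_1(\Sigma)$ and~$\rho_{\loc}(\Sigma)$, such that the following statements hold whenever
\begin{equation}\label{EQ::Range}
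1-c\min\{1,\sep^2(\Sigma)\}\leq s<1.
\end{equation}
\begin{enumerate}
\item[(i)] There is a set~$F$ such that~$\partial F$ is stable and $s$-minimal in~$B_1$,
\begin{equation}\label{EQ::Close}
F\triangle E\subset\left\{x\in B_1\;:\;\dist(x,\Sigma)\leq\frac{C\,(1-s)}{\min\{1,\sep(\Sigma)\}}\right\},
\end{equation}
and the number of connected components of~$\partial F\cap B_1$ is at least the number of sheets that meet~$B_{1/2}$.
\item[(ii)] If~$\Sigma\cap B_{1/2}$ has~$k$ connected components, there is a set~$F$ such that~$\partial F$ is stable and $s$-minimal in~$B_1$ and~$\partial F\cap B_1$ has at least~$k$ connected components.
\end{enumerate}
\end{theorem}

Part~(ii) is~\cite[Theorem~1.1]{DDSV}, except that the constant no longer depends on a~$C^{3,\alpha}$ bound for~$\Sigma$. Part~(i) is the approximation result behind it, with the rate~\eqref{EQ::Close} added.

The proof in~\cite{DDSV} keeps the~$k$ components apart by means of~$\sep(\Sigma)$, so it treats them as lying on different sheets. In that case~(ii) is contained in~(i). The hypotheses, however, also allow one sheet to enter~$B_{1/2}$ several times. To obtain~(ii) exactly as stated, we cover this case by an explicit example in Appendix~\ref{APP::Caps}. That example is not close to~$E$, and~(ii) does not require it to be.

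The geometric input is the following substitute for a constant mean curvature foliation. Let~$d$ be the signed distance from~$\partial E$, negative in the interior of~$E$, and put
\begin{equation}\label{EQ::delta}
\delta:=\tfrac1{10}\min\{1,\rho_{\loc}(\Sigma),\sep(\Sigma)\}.
\end{equation}

\begin{theorem}\label{THM::Foliation}
In the setting of Theorem~\ref{THM::Main}, there are a constant~$K\geq1$, with the same dependence as~$c$ and~$C$, and a continuous function~$\varphi\colon\R^n\to[1,K]$ with the following property. If~$x\in B_1$ and~$t:=d(x)/\varphi(x)$ satisfies~$|t|\leq\delta/K$, then~$w:=d-t\varphi$ is smooth in~$B_\delta(x)$,
\begin{equation}\label{EQ::wBounds}
w(x)=0,\qquad|\nabla w(x)|\geq1,\qquad|D^2w|+|D^3w|\leq K\ \text{ in }B_\delta(x),
\end{equation}
and
\begin{equation}\label{EQ::AlmostCMC}
\big|H[w](x)-t\big|\leq Kt^2.
\end{equation}
\end{theorem}

\subsection{Comparison with previous results}
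The plan of turning classical barriers into nonlocal ones and minimizing between them is that of~\cite{DDSV}, but none of the results of that paper is used. The proofs differ in three places.

First, \cite{DDSV} solves~$H\equiv t$ exactly, through expansions of the fundamental forms, Schauder estimates up to the boundary and a contraction argument, and then shows that the solutions are ordered and leave no gaps. A barrier only needs~\eqref{EQ::AlmostCMC}. Our leaves are the level sets of~$d/\varphi$, so they are ordered and fill a neighborhood of~$\Sigma\cap B_1$ by definition. We do not recover the exact foliation of~\cite[Theorem~1.2]{DDSV}. Moving a strictly stable hypersurface along a positive supersolution of its Jacobi operator is a standard device, see for instance~\cite[Lemma~A.1]{SS}.

Second, \cite{DDSV} passes from~$H$ to~$H_s$ through a lemma on graphical radii and~\cite[Lemma~9]{CV}. We prove the required estimate directly, by averaging over spheres. The expansion that we use is a version of the one of Hulin and Troyanov~\cite{HT}; see also~\cite{AV} for the relation between the two curvatures.

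Third, \cite{DDSV} detaches the minimizer from the barriers with the viscosity inequality of~\cite[Theorem~5.1]{CRS}. We use instead the antisymmetry of~$\sign(u(y)-u(x))$. This is the nonlocal calibration of Cabr\'e~\cite{Cab} and Pagliari~\cite{Pag}, and our computation follows the one in~\cite[Section~3]{Cab}.

The example in the appendix starts from an annulus whose inner sphere has zero nonlocal mean curvature. Such an annulus appears in~\cite[Lemma~4.1]{BDV}.

\subsection{Organization of the paper}
Theorem~\ref{THM::Foliation} is proved in Section~\ref{SEC::Foliation}. Section~\ref{SEC::Existence} contains two nonlocal lemmas and the proof of Theorem~\ref{THM::Main}. Appendix~\ref{APP::Caps} uses the same two lemmas to handle sheets that enter~$B_{1/2}$ more than once.

\section{Construction of the barriers and Proof of Theorem~\ref{THM::Foliation}}\label{SEC::Foliation}

In this section, $C$ and the constants in~$O(\cdot)$ depend only on~$n$ and on lower bounds for~$\lambda_1(\Sigma)$ and~$\rho:=\min\{1,\rho_{\loc}(\Sigma)\}$. In particular, they do not depend on~$\sep(\Sigma)$.

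\subsection{Consequences of the reach bound}
By~\cite[Theorem~4.18]{Fed}, we have~$|\nu(p)\cdot(q-p)|\leq|q-p|^2/(2\rho)$ for~$p,q$ in the same sheet~$\Sigma^j$. In other words, the two open balls of radius~$\rho$ tangent to~$\Sigma^j$ at~$p$ do not meet~$\Sigma^j$. Hence~$|\kappa_i|\leq1/\rho$, and~$p$ is the unique point of~$\Sigma^j$ nearest to~$N(p,h):=p+h\nu(p)$ when~$|h|<\rho$. We record three standard consequences.

\begin{enumerate}
\item[(a)] Each sheet has area at most~$C$. Indeed, $N$ maps~$\Sigma^j\times(-\rho/2,\rho/2)$ injectively into~$B_3$, with Jacobian~$\prod_i(1+h\kappa_i)\geq2^{1-n}$.

\item[(b)] By the curvature bound, each~$p\in\Sigma\cap B_{7/4}$ has a neighborhood in~$\Sigma$ which is a graph over a tangent disk of radius~$1/C$ centered at~$p$, with~$C^2$ norm at most~$C$. Interior Schauder estimates for the minimal surface equation bound the derivatives of any fixed order on the disk of half the radius.

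\item[(c)] Consider the compact set~$T:=\{N(p,h):p\in\Sigma\cap\overline{B_{3/2}},\ |h|\leq2\delta\}$. By~\eqref{EQ::delta}, its point~$x=N(p,h)$ is at distance at least~$3\delta$ from the other sheets and from~$\R^n\setminus B_2$. So~$\pi(x):=p$ is the unique point of~$\partial E$ nearest to~$x$, and~$d(x)=h$. Thus~$(\pi,d)$ is the inverse of~$N$. Since~$|h\kappa_i|\leq1/5$, it follows from~(b) that~$\pi$ and~$d$ are smooth near~$T$, with derivatives up to order three bounded by~$C$ on~$T$.
\end{enumerate}

\subsection{The linear equation}
Strict stability is used only in the next lemma.

\begin{lemma}\label{LEM::Jacobi}
There is a smooth function~$\phi\geq1$ on~$\Sigma$ with~$\mathcal L_\Sigma\phi=1$. On~$\Sigma\cap\overline{B_{3/2}}$, this function and its derivatives up to order three are bounded by~$C$.
\end{lemma}

\begin{proof}
We work on one sheet~$\Sigma^j$. The form~$Q(\psi):=\int|\nabla\psi|^2-|A|^2\psi^2$ is bounded from below both by~$\lambda_1(\Sigma)\|\psi\|_{L^2}^2$ and by~$\|\nabla\psi\|_{L^2}^2-C\|\psi\|_{L^2}^2$, so it is coercive on~$H^1_0(\Sigma^j)$. Therefore
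\[
Q(\psi)-2\int_{\Sigma^j}(1+|A|^2)\,\psi
\]
has a unique minimizer~$\psi\in H^1_0(\Sigma^j)$, which solves~$\mathcal L_\Sigma\psi=1+|A|^2$. Replacing~$\psi$ with~$|\psi|$ does not increase the functional, so~$\psi\geq0$. Testing the equation with~$\psi$ and using~(a) gives~$\|\psi\|_{L^2}\leq C$. Interior elliptic estimates in the charts of~(b), namely~\cite[Theorem~8.10]{GT} and the Sobolev embedding, then bound~$\psi$ and its derivatives. Take~$\phi:=1+\psi$.
\end{proof}

\subsection{Conclusion of the Proof of Theorem~\ref{THM::Foliation}}
Set~$\varphi:=\phi\circ\pi$ on~$T$, and extend it to a continuous function~$\varphi\colon\R^n\to[1,C]$ by Tietze's theorem. Take~$K\geq\sup\varphi$, and let~$x$, $t$, $w$ be as in the statement. Then~$|d(x)|\leq\delta$. Every point of~$B_\delta(x)$ is within~$2\delta$ of a nearest point of~$\partial E$, which lies in~$B_{3/2}$, so~$B_\delta(x)\subset T$. By~(c) and Lemma~\ref{LEM::Jacobi}, we have~$|D^2w|+|D^3w|\leq C$ in this ball.

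Since~$|\nabla d|=1$ and~$\varphi$ is constant along normal lines,
\[
D^2d\,\nabla d=0,\qquad\nabla\varphi\cdot\nabla d=0,\qquad D^2\varphi\,\nabla d\cdot\nabla d=0.
\]
It follows that
\[
|\nabla w|^2=1+t^2|\nabla\varphi|^2\qquad\text{and}\qquad D^2w\,\nabla w\cdot\nabla w=O(t^2).
\]
In particular~$|\nabla w|\geq1$, and~\eqref{EQ::H} gives~$H[w]=\Delta w+O(t^2)$.

Let~$p:=\pi(x)$, so that~$d(x)=t\phi(p)$. Evaluating the curvatures at~$p$ and using~$\sum_i\kappa_i=0$, we find
\[
\Delta d(x)=\sum_i\frac{\kappa_i}{1+d(x)\kappa_i}=-t\,|A|^2\phi(p)+O(t^2).
\]
Also~$\Delta\varphi(x)=\Delta\varphi(p)+O(|t|)=\Delta_\Sigma\phi(p)+O(|t|)$, again because~$\varphi$ is constant along normal lines. Hence
\[
H[w](x)=\Delta d(x)-t\Delta\varphi(x)+O(t^2)=t\,\mathcal L_\Sigma\phi(p)+O(t^2)=t+O(t^2).
\]
It remains to choose~$K$ larger than the constants above.\qed

\section{Stable $s$-minimal surfaces between the barriers and Proof of Theorem~\ref{THM::Main}}\label{SEC::Existence}

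\subsection{Nonlocal curvature and constrained minimization}
The first lemma compares the two curvatures. Let~$\gamma:=\mathcal H^{n-2}(S^{n-2})/(n-1)$.

\begin{lemma}\label{LEM::Curvature}
Let~$s\in(0,1)$, $\delta\in(0,1]$, $K\geq1$, and let~$w\in C^3(B_\delta(x))$ satisfy~\eqref{EQ::wBounds}. Then
\[
\left|\,\pv\int_{B_\delta(x)}\frac{\sign w(y)}{|x-y|^{n+s}}\,dy-\frac{\gamma\,\delta^{1-s}}{1-s}\,H[w](x)\right|\leq C(n,K)\,\delta^{2-s},
\]
and the principal value converges at a rate that depends only on~$n$, $s$ and~$K$.
\end{lemma}

\begin{proof}
Constants in this proof depend only on~$n$ and~$K$. After a rigid motion and a division by~$|\nabla w(x)|$, we have~$x=0$ and~$\nabla w(0)=e_n$. Then~$H[w](0)=\sum_{i<n}\partial_{ii}w(0)=O(1)$. It suffices to show that
\begin{equation}\label{EQ::Mean}
\int_{S^{n-1}}\sign w(r\theta)\,d\theta=\gamma H[w](0)\,r+O(r^2)\qquad\text{for }0<r<\delta,
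\end{equation}
since the lemma follows by integrating against~$r^{-1-s}\,dr$. The left side is bounded, so we may assume that~$r$ is small.

Write~$\theta=(\sqrt{1-z^2}\,\omega,z)$ with~$\omega\in S^{n-2}$, so that~$d\theta=(1-z^2)^{(n-3)/2}\,dz\,d\omega$. Let~$q(\omega):=\frac12\sum_{i,j<n}\partial_{ij}w(0)\,\omega_i\omega_j$. By Taylor's formula,
\[
r^{-1}w(r\theta)=z+rq(\omega)+O(r|z|+r^2).
\]
Since~$|z|\leq|z+rq(\omega)|+Cr$, the function~$w(r\theta)$ has the sign of~$z+rq(\omega)$ unless~$|z+rq(\omega)|\leq Cr^2$. The weight~$(1-z^2)^{(n-3)/2}$ is even, and it equals~$1+O(r^2)$ for~$|z|\leq Cr$. Hence the integral in~$z$ is~$2rq(\omega)+O(r^2)$. As~$\int_{S^{n-2}}2q=\gamma H[w](0)$, we obtain~\eqref{EQ::Mean}.
\end{proof}

The second lemma produces a stable surface from a sign condition on~$H_s[u]$ in two layers.

\begin{lemma}\label{LEM::Trap}
Let~$s\in(0,1)$ and~$\tau>0$. Let~$u\colon\R^n\to\R$ be measurable, and continuous in~$B_1$. Let~$E$ satisfy~$\{u<0\}\subset E\subset\{u\leq0\}$ and~$\pers(E,B_1)<\infty$. Assume that, on the set
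\[
Z:=\{x\in B_1:\tau<|u(x)|<2\tau\},
\]
the principal value~\eqref{EQ::Hs} converges uniformly and~$u\,H_s[u]>0$.

Then there is a set~$F$, equal to~$E$ outside~$B_1$, such that~$\partial F$ is stable and $s$-minimal in~$B_1$ and
\begin{equation}\label{EQ::Trap}
\{u<-\tau\}\subset F\subset\{u\leq\tau\}.
\end{equation}
In particular, $|u|\leq\tau$ on~$\partial F\cap B_1$, and~$\partial F$ meets every connected subset of~$B_1$ on which~$u$ takes values both below~$-\tau$ and above~$\tau$.
\end{lemma}

\begin{proof}
Let~$\Omega:=\{x\in B_1:|u(x)|<2\tau\}$, and let~$F$ minimize~$\pers(\cdot,B_1)$ among the sets that agree with~$E$ outside~$\Omega$. A minimizer exists by the compactness of the embedding~$W^{s,1}(B_1)\subset L^1(B_1)$ (see~\cite[Theorem~7.1]{DPV}) and Fatou's lemma.

Put~$G:=F\cap\{u>\tau\}$. Outside~$\Omega$ we have~$F=E\subset\{u\leq0\}$. Hence~$G\subset Z$, and~$F\setminus G$ is a competitor. By minimality,
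\begin{equation}\label{EQ::Minimality}
L(G,F^c)-L(G,F\setminus G)=\pers(F,B_1)-\pers(F\setminus G,B_1)\leq0,
\end{equation}
where~$L(G,F^c)\leq\pers(F,B_1)<\infty$. Let~$H_s^\eps$ and~$L^\eps$ denote~$H_s$ and~$L$ with the integration restricted to~$|x-y|>\eps$. For~$x\in G$, the function~$\sign(u(y)-u(x))$ equals~$-1$ if~$y\in F\setminus G$, and it is at most~$1$ if~$y\in F^c$. On~$G\times G$ it is antisymmetric, so this region contributes nothing to the double integral. Therefore
\[
\int_GH_s^\eps[u](x)\,dx\leq L^\eps(G,F^c)-L^\eps(G,F\setminus G).
\]
Letting~$\eps\to0$ and using~\eqref{EQ::Minimality}, we get~$\int_GH_s[u]\leq0$. Since~$H_s[u]>0$ on~$G$, the set~$G$ is null. This is the second inclusion in~\eqref{EQ::Trap}. The first follows by applying the same argument to~$-u$, $E^c$ and~$F^c$.

Now let~$\Phi_t$ be the flow of~$X\in C^\infty_c(B_1;\R^n)$. The function~$u$ is uniformly continuous on the support of~$X$, so~$|u\circ\Phi_{-t}-u|<\tau$ everywhere when~$|t|$ is small. By~\eqref{EQ::Trap}, the set~$\Phi_t(F)$ then agrees with~$F$ outside~$\Omega$. Thus~$t=0$ is a local minimum of
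\[
\pers(\Phi_t(F),B_1)=\iint_{(F\times F^c)\setminus(B_1^c\times B_1^c)}\frac{\det D\Phi_t(x)\,\det D\Phi_t(y)}{|\Phi_t(x)-\Phi_t(y)|^{n+s}}\,dx\,dy.
\]
This function of~$t$ is~$C^2$, because the first two $t$-derivatives of the integrand are bounded by a multiple of~$|x-y|^{-n-s}$. Hence~$\partial F$ is stable and $s$-minimal in~$B_1$.

The last assertion holds because, by~\eqref{EQ::Trap}, the open sets~$B_1\cap\{u<-\tau\}$ and~$B_1\cap\{u>\tau\}$ lie in the interior and in the exterior of~$F$, respectively.
\end{proof}

\subsection{Conclusion of the Proof of Theorem~\ref{THM::Main}}
Take~$\delta$, $K$ and~$\varphi$ as in Theorem~\ref{THM::Foliation}, and set
\[
u:=d/\varphi.
\]
This function is continuous, and~$\{u<0\}\subset E\subset\{u\leq0\}$. Also~$\pers(E,B_1)<\infty$, since~$\partial E$ is smooth in~$B_2$. We require~$c\leq1/2$, so that~$s\geq1/2$.

Let~$x\in B_1$ be such that~$t:=u(x)$ satisfies~$|t|\leq\delta/K$, and let~$w:=d-t\varphi$. Then~$\sign(u(y)-u(x))=\sign w(y)$ for all~$y\in\R^n$. We split~\eqref{EQ::Hs} into the integral over~$B_\delta(x)$, to which Lemma~\ref{LEM::Curvature} applies, and the rest, which is at most~$C(n)\delta^{-s}$ in absolute value. The principal value thus converges uniformly in~$x$, and
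\[
\left|\delta^sH_s[u](x)-\frac{\gamma\,\delta}{1-s}\,H[w](x)\right|\leq C_1,\qquad C_1=C_1(n,K).
\]
By~\eqref{EQ::AlmostCMC}, we have~$|H[w](x)-t|\leq|t|/2$. Hence~$H_s[u](x)$ has the sign of~$t$ as soon as
\[
|t|>\tau:=\frac{2C_1(1-s)}{\gamma\,\delta}.
\]
So Lemma~\ref{LEM::Trap} applies provided that~$2\tau\leq\delta/K$, that is,
\[
1-s\leq\frac{\gamma\,\delta^2}{4C_1K}.
\]
Since~$10\,\delta\geq\min\{1,\rho_{\loc}(\Sigma)\}\min\{1,\sep(\Sigma)\}$, this follows from~\eqref{EQ::Range} when~$c$ is small.

Let~$F$ be the resulting set. By~\eqref{EQ::Trap}, both~$F\triangle E$ and~$\partial F\cap B_1$ lie in~$B_1\cap\{|d|\leq K\tau\}$, which is contained in~$T$. This gives~\eqref{EQ::Close}, and shows that~$\pi$ maps~$\partial F\cap B_1$ continuously into~$\Sigma$. For~$p\in\Sigma\cap B_{1/2}$, the segment with endpoints~$p\pm\delta\nu(p)$ lies in~$B_1$, and~$\pm u\geq\delta/K>\tau$ at these endpoints. The segment therefore meets~$\partial F$, and so~$p\in\pi(\partial F\cap B_1)$. Each connected component of~$\partial F\cap B_1$ is mapped into a single sheet, and every sheet that meets~$B_{1/2}$ is reached. This proves~(i).

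If the~$k$ components of~$\Sigma\cap B_{1/2}$ lie on different sheets, the same set~$F$ proves~(ii). Otherwise~(ii) follows from Proposition~\ref{PROP::Caps}, upon requiring~$c\leq c_0(n)$.\qed

\appendix

\section{Components near the boundary of the ball}\label{APP::Caps}

When one sheet enters~$B_{1/2}$ several times, a surface close to~$\Sigma$ need not have~$k$ components in~$B_1$. The next result supplies them regardless of~$E$. They are small caps near~$\partial B_1$, so there is no conflict with the interior estimates of~\cite{CDSV}.

\begin{proposition}\label{PROP::Caps}
There is~$c_0=c_0(n)>0$ such that, for every~$s\in[1-c_0,1)$ and every~$k\geq1$, there is a set~$F$ for which~$\partial F$ is stable and $s$-minimal in~$B_1$ and~$\partial F\cap B_1$ has at least~$k$ connected components.
\end{proposition}

\begin{proof}
Fix distinct points~$p_1,\dots,p_k\in\partial B_1$, and let~$\ell>0$ be small, so that the balls~$B_\ell(p_j)$ are disjoint. Constants in~$O(\cdot)$ depend only on~$n$, and those in~$O_s(\cdot)$ only on~$n$ and~$s$.

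\smallskip
\emph{The function~$u$.} Let~$\beta>0$ be the value of~$H_s[\,|\cdot|^2\,]$ on~$\partial B_1$, that is, the nonlocal mean curvature of the unit sphere. Set
\[
\mu:=\frac{(n-1)\,\gamma\,(\ell/8)^{1-s}}{1-s},\qquad I_R(x):=2\int_{\R^n\setminus B_R}\frac{dy}{|x-y|^{n+s}}.
\]
The function~$I_R$ is radial, and~$I_R(p_1)$ decreases continuously from~$+\infty$ to~$0$ as~$R$ runs over~$(1,+\infty)$. For small~$\ell$ we can therefore choose~$R$ with~$I_R(p_1)=\beta-2\mu$. Since~$I_R(p_1)<\beta$, we have~$R\geq R_0(n,s)>1$. In particular~$R^2>1+\ell^2$ for small~$\ell$, and~$\nabla I_R=O_s(1)$ in~$\overline{B_1}$. Define
\[
\eta(y):=\sum_j\big(\ell^2-|y-p_j|^2\big)_+,\qquad
u(y):=-\frac12+\begin{cases}
\dfrac{\eta(y)}{1+\ell^2-|y|^2}&\text{if }|y|^2<1+\ell^2,\\[2mm]
1&\text{if }1+\ell^2\leq|y|^2<R^2,\\
0&\text{if }|y|\geq R.
\end{cases}
\]
The set~$E:=\{u<0\}$ is obtained from finitely many balls by unions, intersections and complements, so~$\pers(E,B_1)<\infty$. We check the remaining hypothesis of Lemma~\ref{LEM::Trap}, with~$\tau:=1/8$.

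\smallskip
\emph{The sign of~$H_s[u]$.} Let~$x\in Z$ and write~$u(x)=\frac1t-\frac12$. Then~$\frac43<t<4$ and~$|2-t|>\frac25$, and~$u(x)$ has the sign of~$2-t$. Consider
\[
w(y):=|y|^2-1-\ell^2+t\eta(y)\qquad\text{and}\qquad w_0(y):=|y|^2-|x|^2.
\]
Almost everywhere, $\sign(u-u(x))=\sign w-2\chi_{\R^n\setminus B_R}$. From~$w(x)=0$ and~$|x|<1$ we get~$\eta(x)>\ell^2/4$ and~$|x|^2>1-3\ell^2$. The first inequality gives~$|x-p_j|<\frac{\sqrt3}2\ell$ for some~$j$, whence~$B_{\ell/8}(x)\subset B_\ell(p_j)$.

In~$B_{\ell/8}(x)$ we have~$D^2w=2(1-t)\operatorname{Id}$ and~$|\nabla w|=2+O(\ell)$. Therefore
\[
H[w](x)-H[w_0](x)=-(n-1)\,t+O(\ell).
\]
Lemma~\ref{LEM::Curvature} applies to both functions, with~$\delta=\ell/8$ and a dimensional~$K$. It shows that the principal values converge uniformly for~$x\in Z$, and that
\[
\pv\int_{B_{\ell/8}(x)}\frac{\sign w-\sign w_0}{|x-y|^{n+s}}\,dy=-t\mu+O_s(\ell^{2-s}).
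\]
Next, $w$ and~$w_0$ have the same sign outside the shell~$\{\,\big||y|^2-1\big|\leq3\ell^2\}$, whose intersection with~$B_r(x)$ has measure~$O(\ell^2r^{n-1})$. Summing over dyadic values of~$r$, we see that the corresponding integral over~$\R^n\setminus B_{\ell/8}(x)$ is~$O(\ell^{1-s})$. Finally,
\[
H_s[w_0](x)=|x|^{-s}\beta=\beta+O_s(\ell^2)\qquad\text{and}\qquad I_R(x)=\beta-2\mu+O_s(\ell^2).
\]
Adding up, we obtain
\[
H_s[u](x)=(2-t)\,\mu+O(\ell^{1-s})+O_s(\ell^{2-s}).
\]
Now~$\mu\geq\frac{(n-1)\gamma}{8(1-s)}\,\ell^{1-s}$. If~$1-s\leq c_0(n)$, and then~$\ell$ is small enough, the first term dominates and~$H_s[u](x)$ has the sign of~$u(x)$.

\smallskip
\emph{The components.} Let~$F$ be given by Lemma~\ref{LEM::Trap}. In~$B_1$ we have~$u=-1/2$ outside the balls~$B_\ell(p_j)$, so these disjoint open balls cover~$\partial F\cap B_1$. On the convex set~$B_1\cap B_\ell(p_j)$, the function~$u$ tends to~$1/2$ at~$p_j$ and to~$-1/2$ at~$B_1\cap\partial B_\ell(p_j)$. Hence each of the~$k$ balls contains a connected component of~$\partial F\cap B_1$.
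\end{proof}

\end{document}
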